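# Sharp bounds on the relationship between electron transfer rates and molecular conduction

Claude

*Autonomous unpublished manuscript*

## Abstract

The relationship between a bridge assisted electron transfer rate and the conduction of the same molecule is derived with the electron–nuclear coupling kept to all orders in both processes. Upper and lower bounds on their ratio are obtained for arbitrary quantum harmonic nuclei, contact widths and temperature, and are shown to be optimal at low temperature. For levels at the Fermi energy, Nitzan's formula is the low temperature limit uniformly over nuclear spectra if and only if the reorganization energy of each end group is at most π/4 times its level width.

## 1. Introduction

An electron can cross a donor-bridge-acceptor (DBA) molecule in a chemical reaction, or as part of a current between two metals. Nitzan [1] related the two by eliminating the bridge coupling between the golden rule rate and the Landauer conduction. Similar relations were later obtained for sequential hopping [2,3], for electrochemical rates [4] and for weakly contacted biomolecules [5], and departures from simple proportionality have been observed and analyzed [6,7].

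In Ref. 1 the nuclei control the rate but are left out of the junction, on the grounds that the electron does not localize there. This cannot always be right, since weakly contacted molecules show Franck-Condon blockade [8]. Several cases are understood. Static nuclei can trap the charge of an adsorbate above a critical coupling [9-11]. If the ground state is a Fermi liquid, the zero temperature conduction is fixed by the level occupation [12,13]. The crossover from slow to fast nuclei has been computed numerically for one mode [14], and approximate master equations interpolate between the Marcus and Landauer theories [15]. To our knowledge, none of these treatments bounds the error of the rate–conduction relation for a general nuclear spectrum.

In this paper we derive such bounds. We show that at low temperature the nuclei can do no more than move each end level from its relaxed position toward its statically self-trapped position, and that this whole interval occurs (Eq. (28)). The finite temperature versions, Eqs. (19) and (24), involve the nuclei only through the reorganization energies. A further bound, Eq. (27), becomes exact for weak contacts. We do not assume weak electron–nuclear coupling, classical nuclei or a Fermi liquid. The method combines the Anderson-Yuval representation [16,17] with Ising correlation inequalities, which were applied to dissipative tunneling by Spohn and Dümcke [18].

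## 2. Theoretical considerations

**The model.** As in Ref. 1, the bridge provides a weak coupling $V$ between donor and acceptor, taken to be the same in solution and in the junction. We consider one spin channel, set $k_B=1$ and $\beta=1/T$, and write $H=H_D+H_A+V(d_A^\dagger d_D+d_D^\dagger d_A)$. Each end has its own metal and its own nuclear modes. With the index $i=D,A$ suppressed on the right,

$$H_i=(\varepsilon+X)\left(n-\tfrac12\right)+\sum_\alpha\hbar\omega_\alpha b_\alpha^\dagger b_\alpha+\sum_k\left[\epsilon_kc_k^\dagger c_k+V_k(d^\dagger c_k+c_k^\dagger d)\right]\tag{1}$$

Here $n=d^\dagger d$, $X=\sum_\alpha\gamma_\alpha(b_\alpha+b_\alpha^\dagger)$, and $\varepsilon$ is the relaxed level measured from the Fermi energy. The reorganization energy of this end is $\lambda=\sum_\alpha\gamma_\alpha^2/\hbar\omega_\alpha$. The metal has a wide band and gives the level a width $\Gamma=2\Delta$. Without the metals the transfer rate is

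$$k_{D\to A}=\frac{2\pi}{\hbar}V^2\mathcal F(E_{AD})\tag{2}$$

where $\mathcal F$ is the Franck-Condon weighted density of states at the energy gap $E_{AD}$. Nitzan's result, per spin channel, is

$$g_N=\frac{4e^2}{\pi^2\Gamma_D\Gamma_A\mathcal F}\,k_{D\to A}=\frac{2e^2V^2}{\pi\hbar\Delta_D\Delta_A}\tag{3}$$

Let $G(z)$ be the exact retarded Green's function of the level in Eq. (1), and put $u(z)=i\Delta G(z)$. On the real axis write $u=a+ir$, so that $a(E)$ is $\pi\Delta$ times the spectral function. If a bias $\Phi$ falls across the bridge, the current to order $V^2$ is

$$I(\Phi)=\frac{g_N}{e}\int dE\,a_D(E)\,a_A(E+e\Phi)\,[f(E)-f(E+e\Phi)]\tag{4}$$

where $f$ is the Fermi function. The zero bias conduction is

$$g=g_N\int dE\,(-f')\,a_Da_A\tag{5}$$

We shall also use a normalized average of $I/\Phi$ over the thermal bias window,

$$\bar g\equiv\frac{(\beta e)^2}{2\pi^2}\int d\Phi\,\frac{I(\Phi)}{\sinh(\beta e\Phi/2)}=g_N\,\bar a_D\,\bar a_A\tag{6}$$

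A bar over a function of $E$ denotes its average with the normalized weight $w(E)=(\beta/2\pi)\,\mathrm{sech}(\beta E/2)$. The factorization follows from $f(E)-f(E')=\sinh[\beta(E'-E)/2]/[2\cosh(\beta E/2)\cosh(\beta E'/2)]$. For an Ohmic junction $\bar g=g$. At room temperature the root mean square bias in this average is about 0.1 V.

For real $\mu$ let $B_\mu=(\varepsilon+X-\mu)d$. The equations of motion of $d$ and $d^\dagger$ give the Green's function of $B_\mu$ as $(z+i\Delta-\mu)^2G-(z+i\Delta-\mu)-\langle\varepsilon+X-\mu\rangle$. Its spectral function, multiplied by $\pi\Delta$, is therefore

$$\rho_\mu(E)=\Delta^2(1-a)+(E-\mu)^2a-2(E-\mu)\Delta\,r\tag{7}$$

This is nonnegative for every $\mu$, which gives the unitarity condition

$$r^2\le a(1-a)\tag{8}$$

In particular $0\le a\le1$, so neither $g$ nor $\bar g$ exceeds $g_N$. Particle-hole conjugation reverses $\varepsilon$ and $E$, so in estimates for a single end we may take $\varepsilon\ge0$.

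**The occupation as an Ising chain.** Expand the partition function of Eq. (1) in the $V_k$. Each term is an imaginary time history $\sigma(\tau)=1-2n(\tau)=\pm1$. Its weight is nonnegative, also when $d$ and $d^\dagger$ are inserted, because a metal written as a chain with the level at its end produces no fermionic signs [19].

The metal contributes a determinant of propagators $\Delta T/\sin\pi T(\tau-\tau')$. We cut off short times by dividing the circle $0\le\tau<\beta$ into an even number $M$ of slices of length $\delta$. We take from Refs. 16 and 17 the standard fact that $\delta\to0$ gives the wide band model.

Let $p_j$ be the charge that has left the metal in slice $j$, and let $q_j=p_{j+1}-p_j$. By Cauchy's determinant formula and summation by parts, the factor due to the metal is

$$\exp\Big[\tfrac12\sum_{j,j'}q_jq_{j'}L_{j-j'}\Big]=\exp\Big[-\tfrac12\sum_{j<j'}J_{j-j'}(p_j-p_{j'})^2\Big]\tag{9}$$

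Here $L_l=\ln|\sin(\pi l/M)|$ for $l\ne0$, $L_0=\ln(\delta^2\Delta T)$, and $J_l=2L_l-L_{l+1}-L_{l-1}$. Thus $J_1\simeq\ln(\pi/2\delta\Delta)$, while $J_l=-\ln[1-\sin^2(\pi/M)/\sin^2(\pi l/M)]$ for $2\le l\le M-2$.

The Gaussian integral over the nuclei gives $\exp[\frac18\iint K\sigma\sigma]$, with

$$K(\tau)=\sum_\alpha\gamma_\alpha^2\,\frac{\cosh[\hbar\omega_\alpha(\beta/2-|\tau|)]}{\sinh(\beta\hbar\omega_\alpha/2)},\qquad\int_0^\beta K\,d\tau=2\lambda\tag{10}$$

Without insertions $p_j=n_j$, so the weight of a history is proportional to

$$\exp\Big[-\tfrac18\sum_{j<j'}\left(J_{j-j'}+\delta^2K_{j-j'}\right)(\sigma_j-\sigma_{j'})^2+\tfrac12\varepsilon\delta\sum_j\sigma_j\Big]\tag{11}$$

where $K_l=K(l\delta)$. For small $\delta$ this is an Ising ferromagnet whose couplings decrease with distance on the circle. We use three known properties of ferromagnets in nonnegative fields $h_j$:

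1. Averages of products of spins are nonnegative and increase with the fields and couplings (Griffiths) [20].
2. Third cumulants of the spins are nonpositive (Griffiths, Hurst and Sherman) [21].
3. Pair correlations cannot increase if the fields are replaced by $h_j'$ with $|h_j'|\le h_j$ [22].

**Bounds on the occupation.** Let $m=\langle\sigma\rangle$. For a level at $x\ge0$ without nuclei, it equals

$$m_0(x)=\int\frac{dE}{\pi}\,\frac{\Delta\tanh(\beta E/2)}{(E-x)^2+\Delta^2}\le\frac2\pi\arctan\frac x\Delta$$

with equality as $T\to0$. Define $x^*(\varepsilon)$ as the largest solution of the static self-consistency equation [9-11]

$$x^*=|\varepsilon|+\frac{2\lambda}{\pi}\arctan\frac{x^*}{\Delta}\tag{12}$$

At $\varepsilon=0$ it vanishes if and only if $\lambda\le\lambda_c\equiv\pi\Gamma/4$.

We adapt an argument of Newman for mean field bounds [23]. Replace $K$ by $\zeta K$, with $0\le\zeta\le1$, and denote cumulants by semicolons. Property 2 gives $\langle\sigma_0;\sigma_\tau\sigma_{\tau'}\rangle\le m\langle\sigma_0;\sigma_\tau\rangle+m\langle\sigma_0;\sigma_{\tau'}\rangle$. Since $\partial_\varepsilon m=\frac12\int\langle\sigma_0;\sigma_\tau\rangle d\tau$,

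$$\partial_\zeta m=\tfrac18\iint K(\tau-\tau')\langle\sigma_0;\sigma_\tau\sigma_{\tau'}\rangle\,d\tau\,d\tau'\le\lambda m\,\partial_\varepsilon m\tag{13}$$

Hence $m$ does not increase with $\zeta$ along the curve $d\varepsilon_\zeta/d\zeta=-\lambda m(\varepsilon_\zeta,\zeta)$ that ends at $\varepsilon_1=\varepsilon$. Integrating along this curve gives $\varepsilon+\lambda m\le\varepsilon_0\le\varepsilon+\lambda m_0(\varepsilon_0)$. The second inequality forces $\varepsilon_0\le x^*$. Together with property 1,

$$m_0(\varepsilon)\le m\le\frac2\pi\arctan\frac{x^*}{\Delta}\tag{14}$$

Let $\sigma_c=T\int_0^\beta\sigma\,d\tau$. Its variance is $\xi=2T\partial_\varepsilon m$. By property 2, $m$ is concave for $\varepsilon\ge0$, and it vanishes at $\varepsilon=0$. Its slope is therefore at most $m/\varepsilon$. The slope is also at most its value at the origin, which by Eq. (14) does not exceed $1/(\lambda_c-\lambda)$ if $\lambda<\lambda_c$. Thus

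$$\xi\le\frac{2T}{\max(|\varepsilon|,\ \lambda_c-\lambda)}\tag{15}$$

Next put $\varphi=\varepsilon+\lambda m\le x^*$. The quantity $2\lambda T+\langle(\varepsilon+\lambda\sigma_c)^2\rangle$ equals $\varphi^2+2\lambda T\partial_\varepsilon\varphi$, and it increases with $\varepsilon$ by property 1. Concavity gives $\partial_\varepsilon\varphi\le\varphi/\varepsilon$, so

$$2\lambda T+\langle(\varepsilon+\lambda\sigma_c)^2\rangle\le Y^2\equiv\inf_{\varepsilon'>|\varepsilon|}\Big[x^*(\varepsilon')^2+2\lambda T\,\frac{x^*(\varepsilon')}{\varepsilon'}\Big]\tag{16}$$

As $T\to0$, $Y\to x^*(\varepsilon)$. For $\varepsilon=0$ and $\lambda<\lambda_c$ we have $Y^2\le2\lambda T/(1-\lambda/\lambda_c)$. Eqs. (15) and (16) show that $\xi\to0$ as $T\to0$, uniformly in the nuclear spectrum, unless both $\varepsilon=0$ and $\lambda>\lambda_c$.

**Conduction at zero bias.** To pass from occupation to conduction we need a finite temperature substitute for the Friedel-Langreth rule [12]. We obtain it from an imaginary shift of the level. (Partition functions at imaginary fields were related to transport in Ref. 24.)

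For a fixed nuclear path, the electronic partition function is the determinant of the inverse Green's function

$$(i\nu_l+i\Delta\,\mathrm{sgn}\,\nu_l-\varepsilon)\delta_{ll'}-X_{l-l'},\qquad\nu_l=(2l+1)\pi T$$

Add $-2\pi iTn$ to the Hamiltonian. This multiplies the weight of each history by $-e^{-i\pi\sigma_c}$. In the matrix, it replaces $i\nu_l$ by $i\nu_{l+1}$. Relabeling $l+1\to l$ then restores the original matrix, except that the diagonal element at $\nu_0=\pi T$ is changed by $-2i\Delta$. The relabeling introduces no extra factor, because the determinant is normalized by that of the isolated level, $1+\exp[-\int(\varepsilon+X)d\tau]$, which the shift leaves unchanged.

The determinant is thus multiplied by $1-2i\Delta G_{00}$, where $G_{00}$ is the corresponding element of the inverse matrix. Averaging over nuclear paths gives

$$2u(i\pi T)-1=\langle e^{-i\pi\sigma_c}\rangle\tag{17}$$

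As a check, for $X=0$ both sides equal $(\Delta-\pi T-i\varepsilon)/(\Delta+\pi T+i\varepsilon)$.

Since $u$ is bounded and analytic in the upper half plane, $u(i\pi T)=\int Pu\,dE$, with $P(E)=T/(E^2+\pi^2T^2)$. Write $a=\cos^2\theta$ and $\psi=\pi m/2$, with both angles in $[0,\pi/2]$. By Eq. (8),

$$1-\mathrm{Re}\left[(2u-1)e^{i\pi m}\right]\ge2\sin^2(\theta-\psi)\ge2(\sqrt a-\cos\psi)^2$$

By Eq. (17), the $P$-average of the left side is $\langle1-\cos\pi(\sigma_c-m)\rangle\le\pi^2\xi/2$. Also $-f'\le(\pi^2/4)P$, since $\cosh^2x\ge1+x^2$. Therefore

$$\int dE\,(-f')(\sqrt a-\cos\psi)^2\le\int dE\,(-f')\sin^2(\theta-\psi)\le\frac{\pi^4}{16}\,\xi\tag{18}$$

By Eq. (5), $\sqrt{g/g_N}$ is the norm of $\sqrt{a_Da_A}$ with weight $-f'$. This function differs from $\cos\psi_D\cos\psi_A$ by at most $\sum_i|\sqrt{a_i}-\cos\psi_i|$. The triangle inequality and Eq. (14) give our first result,

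$$\prod_{i=D,A}\frac{\Delta_i}{\sqrt{\Delta_i^2+x_i^{*2}}}-\eta\ \le\ \sqrt{\frac g{g_N}}\ \le\ \prod_{i=D,A}\cos\frac{\pi m_{0,i}(|\varepsilon_i|)}2+\eta\tag{19}$$

where $\eta=(\pi^2/4)(\sqrt{\xi_D}+\sqrt{\xi_A})$. At resonance, $\varepsilon_D=\varepsilon_A=0$, we have $\psi=0$ and $\sin^2\theta=1-a$. If both ends have $\lambda<\lambda_c$, Eqs. (15) and (18) then give

$$0\le1-\frac g{g_N}\le\frac{\pi^4}{8}\sum_{i=D,A}\frac{T}{\pi\Gamma_i/4-\lambda_i}\tag{20}$$

**Conduction in the thermal bias window.** A second argument covers all parameter values. It starts from $\mathcal G\equiv\langle d(\beta/2)d^\dagger(0)\rangle=T\bar a/\Delta$.

With these two insertions, $p_j=n_j-1$ on the first half circle, $0<\tau<\beta/2$, and $p_j=n_j$ on the second. The spins adjacent to the insertions are fixed at $-1$ on the first half and $+1$ on the second. For $j$ on the second half let $\tilde j$ be its image under $\tau\to-\tau$. As in Ref. 25, put $s_j=(\sigma_j+\sigma_{\tilde j})/2$ and $t_j=(\sigma_j-\sigma_{\tilde j})/2$. Expanding the squares in Eq. (9) gives

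$$\mathcal G=C\langle\Lambda\rangle,\qquad\Lambda=\exp\Big[\sum_jh_jt_j\Big]\prod_{j\ \mathrm{adjacent}}\frac{t_j+t_j^2}2,\qquad h_j=\sum_{j'\in\,\mathrm{first\ half}}J_{j-j'}\tag{21}$$

The product imposes the fixed spins, and $C>0$ is independent of $K$ and $\varepsilon$.

Since the couplings decrease with distance, the exponent in Eq. (11) is, up to a constant, a polynomial in $s$ plus a polynomial in $t$, both with nonnegative coefficients. For any $F_1(s)$, $F_2(t)$ and $F_3(t)$ with nonnegative coefficients it follows that

$$0\le\langle F_1F_2\rangle\le\langle F_1\rangle\langle F_2\rangle,\qquad\langle F_2F_3\rangle\ge\langle F_2\rangle\langle F_3\rangle\tag{22}$$

These are inequalities of Ginibre's type [26], and the proof is short. The first follows by expanding the exponential. For the others, take a second copy $(s',t')$ and average $[F_1(s)-F_1(s')][F_2(t')-F_2(t)]$ or $[F_2(t')-F_2(t)][F_3(t')-F_3(t)]$. After expansion, each average is a nonnegative combination of products of single site sums

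$$\sum(s+s')^{k_1}(s-s')^{k_2}(t'+t)^{k_3}(t'-t)^{k_4}$$

Reversing both $s$ and $s'$, reversing both $t$ and $t'$, and exchanging the copies show that such a sum vanishes unless all four exponents have the same parity. If all are even it is nonnegative. If all are odd, the summand is a square times $(s^2-s'^2)(t'^2-t^2)$, which is itself a square because $s^2+t^2=1$.

Now consider $E_1^2\equiv\bar\rho_0/\bar a=\langle B_0(\beta/2)B_0^\dagger(0)\rangle/\mathcal G$. For a given history, $\varepsilon+X(\tau)$ is Gaussian, with covariance $K$ and mean $y(\tau)=\varepsilon+\frac12\int K(\tau-\tau')\sigma(\tau')d\tau'$. Therefore

$$E_1^2=K(\beta/2)+\frac{\langle y(0)\,y(\beta/2)\,\Lambda\rangle}{\langle\Lambda\rangle}$$

Both insertion times are fixed points of the reflection. Hence $y(0)$ and $y(\beta/2)$ depend only on $s$, while $\Lambda$ depends only on $t$, and Eq. (22) applies. It shows that $E_1^2$ lies between $\varepsilon^2$ and the equilibrium correlation function of $\varepsilon+X$ at $\tau=\beta/2$. By its spectral representation, this function is smallest at $\beta/2$. Its average over $\tau$ is the left side of Eq. (16). We conclude that

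$$|\varepsilon|\le E_1\le Y\tag{23}$$

Define an effective level position $\hat E\ge0$ by $\bar a=\Delta^2/(\Delta^2+\hat E^2)$. Eqs. (7) and (8) imply $|\sqrt{\rho_0}-\Delta\sqrt{1-a}|\le|E|\sqrt a$. Taking norms with weight $w$ and dividing by $\sqrt{\bar a}$ gives $|E_1-\hat E|\le(\overline{E^2a}/\bar a)^{1/2}$.

The $w$-weight of $|E|>E'$ is at most $(4/\pi)e^{-\beta E'/2}$. Since $0\le a\le1$, the largest $\overline{E^2a}$ at given $\bar a$ is obtained by filling the tails:

$$\overline{E^2a}\le4T^2\int_0^{\bar a}\ln^2\frac4{\pi p}\,dp=4T^2\bar a\Big[1+\Big(1+\ln\frac4{\pi\bar a}\Big)^2\Big]\le4T^2\bar a\,(1.6-\ln\bar a)^2$$

This gives our second result, valid for all parameters:

$$\bar g=g_N\prod_{i=D,A}\frac{\Delta_i^2}{\Delta_i^2+\hat E_i^2},\qquad|\varepsilon_i|-\Omega_i\le\hat E_i\le Y_i+\Omega_i\tag{24}$$

where $\Omega_i=2T[1.6+\ln(1+\hat E_i^2/\Delta_i^2)]$. Because $\ln(1+x^2)\le x$ for $x\ge0$, the $\hat E_i$ remain bounded and $\Omega_i=O(T)$ as $T\to0$, uniformly in the nuclear spectrum.

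Lower bounds on $\bar g$ carry over to $g$. For identical ends, split the integral for $\bar a$ at $\beta|E|/2=\ell\equiv\ln(8/\bar a)$. The tails contribute at most $\bar a/2\pi$. By the Schwarz inequality, the rest contributes at most $(2/\pi)\sqrt{\ell g/g_N}$. Hence

$$g\ge\frac{1.7\,\bar g}{\ln(8/\bar a)}\tag{25}$$

For arbitrary ends we use $|u|^2\le a\le1$, $P\ge2w/\pi$, and the subharmonicity of $\ln|u|$. These give $\int(-f')\ln a\,dE\ge(\pi^2/2)\ln|u(i\pi T)|\ge(\pi^2/2)\ln(2\bar a/\pi)$. By Jensen's inequality,

$$\frac g{g_N}\ge\Big(\frac{4\bar g}{\pi^2g_N}\Big)^{\pi^2/2}\tag{26}$$

**Weak contacts.** Eq. (24) is weak when $\Delta\ll T$. At resonance there is a complementary bound. The terms of Eq. (11) in which $K$ couples the two half circles contribute a factor between $e^{-Q}$ and 1, where

$$Q=\tfrac12\int_0^{\beta/2}d\tau\int_{\beta/2}^\beta d\tau'\,K(\tau'-\tau)=\sum_\alpha\Big(\frac{\gamma_\alpha}{\hbar\omega_\alpha}\Big)^2\tanh\frac{\beta\hbar\omega_\alpha}4$$

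Thus $\mathcal G\ge e^{-Q}\mathcal G_1$, where $\mathcal G_1$ is computed without these terms.

Scale the remaining part of $K$ by $\zeta$. Then $\partial_\zeta\ln\mathcal G_1$ is a positive combination of pair correlations within one half, taken with the insertions minus without them. For a pair on the second half, condition on the spins of the first. With the insertions, the field on spin $j$ is at least $\frac14\sum_{j'}J_{j-j'}(\sigma_{j'}+2)\ge h_j/4$. Without them its magnitude is at most $h_j/4$. By property 3 the difference is nonnegative, whatever the conditioning spins in the two ensembles. Reversing all spins gives the same conclusion for the first half.

Hence $\bar a\ge e^{-Q}\bar a^0$, where $a^0=\Delta^2/(\Delta^2+E^2)$. For displaced oscillators $\int\mathcal F(E)e^{\beta E/2}dE=e^{-Q_D-Q_A}$, and $k_{A\to D}=e^{\beta E_{AD}}k_{D\to A}$. So, at resonance,

$$\bar g\ge\frac{4e^2\,\bar a_D^0\bar a_A^0}{\pi^2\Gamma_D\Gamma_A}\int dE_{AD}\sqrt{k_{D\to A}\,k_{A\to D}}\tag{27}$$

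As the widths vanish, $\mathcal G$ tends to its isolated value $e^{-Q}/2$. Eq. (27) then becomes an equality, with prefactor $(\beta e/2\pi)^2$.

**Attainment of the bounds.** Give each end one mode, and vary its frequency at fixed $\lambda$ and $T$. As $\omega\to\infty$, $K$ tends to $2\lambda$ times a delta function and drops out of Eq. (11). This leaves a bare level at $\varepsilon$.

As $\omega\to0$, $K\to2\lambda T$ and the level position $x=\varepsilon+X$ becomes static. Then $a(E)$ is the average of $\Delta^2/[\Delta^2+(E-x)^2]$ with weight $e^{-\beta U(x)}$, where

$$U(x)=\frac{(x-\varepsilon)^2}{4\lambda}-\frac12\int_0^xm_0(x')\,dx'$$

As $T\to0$ this weight concentrates on the global minima of $U$, which lie at $|x|=x^*$.

The imaginary time Green's function is continuous in $\omega$ between these limits, so the bounded function $a$ is weakly continuous. If one end is varied at a time, $g$ and $\bar g$ therefore pass through all intermediate values. Together with Eqs. (19) and (24), this gives the low temperature relationship

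$$\boxed{\;g\simeq\frac{4e^2}{\pi^2\mathcal F}\,\frac{\Gamma_D\Gamma_A}{(\Gamma_D^2+4\hat E_D^2)(\Gamma_A^2+4\hat E_A^2)}\;k_{D\to A},\qquad|\varepsilon_i|\le\hat E_i\le x_i^*\;}\tag{28}$$

Its precise meaning is as follows. Fix $\varepsilon_i$, $\Gamma_i$ and $\lambda_i$, and let the nuclear spectra be arbitrary. As $T\to0$, the set of possible values of $g/g_N$ converges to the interval given by Eq. (28), provided no end has both $\varepsilon=0$ and $\lambda>\pi\Gamma/4$. For $\bar g$ the same statement holds without exception.

## 3. Discussion and conclusion

Three consequences follow. First, Eq. (28) has the form of Eqs. (9)-(11) of Ref. 1, but it includes the nuclei to all orders. Its two endpoints are the known fast and slow nuclear limits. What is new is that no quantum spectrum, discrete or continuous, can take the conduction outside them. For $T\ll\Gamma$, the Franck-Condon factor may suppress the rate exponentially in $\lambda$, but Eqs. (24) and (26) show that the conduction is suppressed at most algebraically.

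Second, the range of validity of Nitzan's formula is fixed exactly. At resonance, $g/g_N\to1$ as $T\to0$, uniformly over nuclear spectra, if and only if

$$\lambda_D\le\frac\pi4\Gamma_D\quad\text{and}\quad\lambda_A\le\frac\pi4\Gamma_A\tag{29}$$

Sufficiency follows from Eq. (19), and necessity from the static limit. The classical self-trapping threshold is thus also the threshold for the full quantum problem. Above it, a particular molecule may still reach $g_N$ at low enough temperature, as Fermi liquid theory predicts [13,14]. That temperature, however, cannot be bounded below in terms of $\lambda$ and $\Gamma$.

Third, the lower bound in Eq. (24) extends to modes shared by the two ends. Suppose that the ends have equal widths and equal kernels $K$, that $\varepsilon_A=-\varepsilon_D$, and that $\gamma_{\alpha D}\gamma_{\alpha A}\le0$ for every mode. This includes the usual spin-boson coupling to $n_A-n_D$. Particle-hole conjugation of the donor gives a symmetric ferromagnet on two circles. Eqs. (13) and (14) then hold with $\lambda$ equal to half the total reorganization energy. The variance of $\sigma_c$ on each circle is at most $2T\partial_\varepsilon m$, so the time averaged correlation of $\varepsilon+X$ is still at most $Y^2$, and Eq. (23) follows as before. Finally, the golden rule gives $\bar g/g_N=(\beta\Delta C)^2\langle\Lambda_D\Lambda_A\rangle$, which is at least $\bar a_D\bar a_A$ by Eq. (22).

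As an example, take the parameters of Ref. 1: a total reorganization energy of 0.5 eV, $\Gamma=0.5$ eV and $T=0.025$ eV, with identical ends at resonance. Then $\lambda=0.25$ eV lies below $\lambda_c=0.39$ eV. Eqs. (16) and (24) give $Y\le0.1855$ eV and $\hat E\le0.313$ eV. For every nuclear spectrum, therefore, $0.15\le\bar g/g_N\le1$ and, by Eq. (25), $0.08\le g/g_N\le1$. This justifies the order of magnitude estimate of Ref. 1 within the model. For a total reorganization energy of 1 eV and $\Gamma=0.1$ eV, on the other hand, $x^*=0.47$ eV. The low temperature ratio then ranges from about $1.3\times10^{-4}$ to 1, and cannot be narrowed without information on the nuclear frequencies.

These results have limitations. They concern one spin channel, wide metal bands, linearly coupled harmonic nuclei and the lowest order in $V$. Coulomb interactions are omitted, and, as in Ref. 1, adsorption is assumed not to change $V$. The constants in Eqs. (19) and (20) are not optimal, and Eqs. (24) and (25) are more useful at room temperature. For a self-trapped end exactly at resonance, the optimal lower bound is proved only for $\bar g$; for $g$ itself we have Eqs. (25) and (26). Within these limits, $k_{D\to A}/\mathcal F$ together with the level positions, widths and reorganization energies confines the conduction to an explicit interval, which at low temperature is the smallest possible.

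## References

1. Nitzan, A. *J. Phys. Chem. A* **2001**, *105*, 2677.
2. Nitzan, A. *Isr. J. Chem.* **2002**, *42*, 163.
3. Berlin, Y. A.; Ratner, M. A. *Radiat. Phys. Chem.* **2005**, *74*, 124.
4. Traub, M. C.; Brunschwig, B. S.; Lewis, N. S. *J. Phys. Chem. B* **2007**, *111*, 6676.
5. Papp, E.; Jelenfi, D. P.; Veszeli, M. T.; Vattay, G. arXiv:1909.01196.
6. Wierzbinski, E. et al. *ACS Nano* **2013**, *7*, 5391.
7. Venkatramani, R.; Wierzbinski, E.; Waldeck, D. H.; Beratan, D. N. *Faraday Discuss.* **2014**, *174*, 57.
8. Koch, J.; von Oppen, F. *Phys. Rev. Lett.* **2005**, *94*, 206804.
9. Hewson, A. C.; Newns, D. M. *Jpn. J. Appl. Phys.* **1974**, Suppl. 2, Pt. 2, 121.
10. Schmickler, W. *J. Electroanal. Chem.* **1986**, *204*, 31.
11. Galperin, M.; Ratner, M. A.; Nitzan, A. *Nano Lett.* **2005**, *5*, 125.
12. Langreth, D. C. *Phys. Rev.* **1966**, *150*, 516.
13. Cornaglia, P. S.; Grempel, D. R.; Ness, H. *Phys. Rev. B* **2005**, *71*, 075320.
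14. Eidelstein, E.; Goberman, D.; Schiller, A. *Phys. Rev. B* **2013**, *87*, 075319.
15. Sowa, J. K. et al. arXiv:1807.08502; arXiv:1912.11003.
16. Anderson, P. W.; Yuval, G. *Phys. Rev. Lett.* **1969**, *23*, 89; *J. Phys. C* **1971**, *4*, 607.
17. Leggett, A. J. et al. *Rev. Mod. Phys.* **1987**, *59*, 1.
18. Spohn, H.; Dümcke, R. *J. Stat. Phys.* **1985**, *41*, 389.
19. Yoo, J.; Chandrasekharan, S.; Kaul, R. K.; Ullmo, D.; Baranger, H. U. *J. Phys. A* **2005**, *38*, 10307.
20. Griffiths, R. B. *J. Math. Phys.* **1967**, *8*, 478, 484; Kelly, D. G.; Sherman, S. *J. Math. Phys.* **1968**, *9*, 466.
21. Griffiths, R. B.; Hurst, C. A.; Sherman, S. *J. Math. Phys.* **1970**, *11*, 790.
22. Griffiths, R. B. In *Statistical Mechanics and Quantum Field Theory*; DeWitt, C., Stora, R., Eds.; Gordon and Breach: New York, 1971.
23. Newman, C. M. *Shock waves and mean field bounds*, 1981, unpublished. See also Thompson, C. J. *Commun. Math. Phys.* **1971**, *24*, 61.
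24. Fendley, P.; Lesage, F.; Saleur, H. *J. Stat. Phys.* **1996**, *85*, 211.
25. Messager, A.; Miracle-Solé, S. *J. Stat. Phys.* **1977**, *17*, 245.
26. Ginibre, J. *Commun. Math. Phys.* **1970**, *16*, 310; Lebowitz, J. L. *Commun. Math. Phys.* **1974**, *35*, 87.
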